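\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal dilatations from the magic $3$-manifold]
{A short proof of the theorem on minimal dilatations
generated by the magic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the pseudo-Anosovs on a closed surface of genus $g$ which arise from
fibrations on the magic manifold $N$ by capping off the boundary components of
the fiber, none of which is $1$-pronged. Let $\widehat{\delta}_g$ be their least
dilatation. Kin, Kojima and Takasawa proved that $g\log\widehat{\delta}_g$ tends to
$\log(\tfrac{3+\sqrt5}{2})$, and that for large $g$ a minimizer comes from
$N(-\tfrac32)$ or $N(-\tfrac12)$. We give a short elementary proof, which shows
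that $g\ge 250$ is large enough. It rests on the fact that the numbers of boundary
components of a fiber on the three cusps are pairwise coprime and have a common
multiple of size at most three times the Thurston norm.
The same proof covers pseudo-Anosovs with orientable invariant foliations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Minimal dilatations and the magic manifold}

Let $\varSigma_g$ be the closed orientable surface of genus $g\ge2$. The dilatations
of pseudo-Anosovs on $\varSigma_g$ form a closed discrete subset of $\mathbb R$
\cite{Ivanov}, so there is a least one, $\delta_g$. Penner \cite{Penner} showed that
$\log\delta_g$ has order $1/g$, and McMullen \cite{McMullen} asked whether
$g\log\delta_g$ converges. Throughout the paper we write
$$L=\log\bigl(\tfrac{3+\sqrt5}{2}\bigr)=0.96242\ldots.$$
Hironaka \cite{Hironaka}, Aaber--Dunfield \cite{AD} and Kin--Takasawa \cite{KT1}
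constructed examples which give $\limsup g\log\delta_g\le L$.

These examples have a common origin. The \emph{magic manifold} $N$ is the exterior of
the $3$ chain link, and $N(r)$ denotes its Dehn filling along the slope $r$ on one
cusp. Hironaka's examples are monodromies of fillings of $N(-\tfrac12)$, the exterior
of the link $6^2_2$. The examples of \cite{AD,KT1} include monodromies of fillings of
$N(-\tfrac32)$, the exterior of the Whitehead sister link.

Take a fibration on $N$ with connected fiber, and suppose that the stable foliation of
its monodromy has at least two prongs at every boundary component. Capping off the
fiber by disks gives the monodromy of a closed surface bundle, obtained from $N$ by
filling along the three boundary slopes of the fiber. In genus at least $2$ this
monodromy is again pseudo-Anosov, and the dilatation is unchanged.
Following \cite{KKT}, let $\widehat{\mathcal M}$ be the set of mapping classes produced in this way.
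Let $\widehat\delta_g$ be the least dilatation of an element of
$\widehat{\mathcal M}$ on $\varSigma_g$, and let $\widehat\delta_g^+$ be the least
dilatation of such an element with orientable invariant foliations.

\subsection{Main results}

We say that $\widehat\delta_g$ (or $\widehat\delta^+_g$) \emph{comes from} $N(r)$ if it
is achieved by the monodromy of a $\varSigma_g$-bundle over the circle obtained from
$N(r)$ by Dehn filling both cusps. Our purpose is to give a simple proof of the main
theorem of Kin, Kojima and Takasawa \cite[Theorem~1.4]{KKT}, in the following
effective form.

\begin{thm}\label{thm_main}
Let $g\ge250$.
\begin{enumerate}
\item We have $\frac{L}{g+2}\le\log\widehat\delta_g<\frac Lg$. In particular
$\displaystyle\lim_{g\to\infty}g\log\widehat\delta_g=\log(\tfrac{3+\sqrt5}{2})$.
\item $\widehat\delta_g$ comes from $N(-\tfrac32)$ or $N(-\tfrac12)$.
\item It comes from $N(-\tfrac12)$ if $g\equiv3,8\pmod{10}$, and from $N(-\tfrac32)$ if
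$g\equiv0,1,5,6,7,9\pmod{10}$. For all sufficiently large $g\equiv2,4\pmod{10}$ it
comes from $N(-\tfrac32)$.
\end{enumerate}
\end{thm}

\noindent
In \cite{KKT} the genus is only assumed to be large, and the last case of (3) is left
undecided. We have not optimized the number $250$. Some restriction is needed, since
(2) fails for $g=8,13$ \cite{KT1}.

The orientable version \cite[Theorem~1.5]{KKT} takes only a few more lines.

\begin{thm}\label{thm_ori}
Let $g\ge250$ and $g\not\equiv0\pmod6$.
\begin{enumerate}
\item We have $\frac{L}{g+2}\le\log\widehat\delta^+_g<\frac L{g-1}$. In particular
$g\log\widehat\delta_g^+\to L$ along these genera.
\item $\widehat\delta_g^+$ comes from $N(-\tfrac12)$ if $g\equiv2,4\pmod6$ or
$g\equiv3\pmod{10}$, and from $N(-\tfrac32)$ if $g\equiv1,5,7,9\pmod{10}$.
\end{enumerate}
\end{thm}

\subsection{Idea of the proof and earlier work}

Capping off lowers $|\chi|$ without changing the dilatation, and the problem is to
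control this loss. The proof in \cite{KKT} goes through the infinitely many manifolds
$N(r)$. It determines their Thurston norm balls, and bounds the normalized entropy on
their fibered faces by means of strict concavity and a notion of entropy equivalence.
Two finiteness arguments then account for the other two fillings. Finally it appeals to
the homeomorphism $N(-4)\simeq N(-\tfrac32)$ of \cite{MP} and to comparisons of roots
from \cite{Hironaka,KT1}. The later bound of Hironaka and Tsang \cite{HT} for fully
punctured maps does not replace this analysis, because it is normalized by the Euler
characteristic of the punctured surface.

We work with a single fiber $F$ of $N$, and put $n=|\chi(F)|$. The numbers of boundary
components of $F$ on the three cusps are pairwise coprime, and their product is less
than $3n$. So only the largest of them, $m$, matters. If $m\le n/4$, the loss is too
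small for $F$ to compete with the known examples. If $m>n/4$, the coordinates of $[F]$
satisfy a linear relation with very small coefficients, and one inequality discards
all but four such relations. In the four surviving families the genus and the
dilatation can be read off directly.

We use the same formulas for the fibrations on $N$ as \cite{KKT} does. They are due to
Kin and Takasawa \cite{KT,KT1} and are stated in Theorem~\ref{thm_data}.
No result of \cite{KKT} is used. Several ingredients that we reprove are known.
The bound $2\log(2+\sqrt3)$ for the normalized entropy on $N$ is in \cite{KT}, and
the device of comparing three quarters of it with $2L$ is taken from \cite{KKT}.
The four families and their genera were studied in \cite{Hironaka,AD,KT1,KKT}, and
their dilatations are roots of the polynomials of Lanneau and Thiffeault \cite{LT}.
We also claim no priority for the coprimality itself. To our recollection it enters the
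classification of genus $0$ fibers in \cite{KT}, whose proof is credited there to
Akiyama and Sakasai. Our contribution is its use in Proposition~\ref{prop_key}, which
removes the need to study the manifolds $N(r)$.

\subsection{Organization of the paper}

Section~\ref{sec_magic} recalls the formulas for $N$ and derives four elementary lemmas
from them. Section~\ref{sec_proofs} classifies the fibered classes of small dilatation
and deduces the two theorems.

\section{Magic manifold}\label{sec_magic}

\subsection{Fibered classes}

The components of the $3$ chain link bound twice-punctured disks, whose classes
$\alpha,\beta,\gamma$ form a basis of $H_2(N,\partial N;\mathbb Z)$. We orient them as
in \cite{KT,KT1}, write $(x,y,z)=x\alpha+y\beta+z\gamma$, and denote the boundary tori
by $T_\alpha,T_\beta,T_\gamma$. The Thurston norm ball is the parallelepiped with
vertices $\pm\alpha,\pm\beta,\pm\gamma,\pm(\alpha+\beta+\gamma)$ \cite{Thurston}, and
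its six faces are fibered. They are permuted transitively by the order $3$ rotation of
the link together with $a\mapsto-a$. These operations conjugate or invert the
monodromy, so it is enough to consider one face. For $a=(x,y,z)$ put
$$n=x+y-z,\qquad s=x+y+z=2(x+y)-n .$$
We use the face whose open cone is
$$\mathcal C=\{(x,y,z)\mid 0<x<n,\ 0<y<n\}.$$

\begin{thm}[Kin--Takasawa]\label{thm_data}
Let $a=(x,y,z)\in\mathcal C$ be a primitive integral class, with fiber $F_a$ and
monodromy $\Phi_a$.
\begin{enumerate}
\item \cite[Section~3.1]{KT}, \cite[Section~3.1]{KT1}
We have $\chi(F_a)=-n$. On $T_\alpha,T_\beta,T_\gamma$ the boundary of $F_a$ has slopes
$-\frac{y+z}{x},-\frac{z+x}{y},-\frac{x+y}{z}$, and its numbers of components are
$$m_\alpha=\gcd(x,s),\qquad m_\beta=\gcd(y,s),\qquad m_\gamma=\gcd(z,s).$$
\item \cite[Theorem~3.1]{KT}
The dilatation $\lambda(a)$ of $\Phi_a$ is the largest real root of
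$$f_a(t)=t^n-t^x-t^{n-x}-t^y-t^{n-y}+1 .$$
\item \cite[Proposition~3.3]{KT1}
At a boundary component on $T_\alpha,T_\beta,T_\gamma$, the stable foliation has
respectively $x/m_\alpha$, $y/m_\beta$, $(2n-x-y)/m_\gamma$ prongs.
\item \cite[Proposition~3.5]{KT1}
The invariant foliations are orientable if and only if $x,y$ are even and $z$ is odd.
\end{enumerate}
\end{thm}

We call a primitive integral class $a\in\mathcal C$ \emph{admissible} if the three
numbers in (3) are at least $2$. Its \emph{genus} $g$ is the genus of $F_a$, so that
\begin{equation}\label{eq_genus}
2g-2=n-m_\alpha-m_\beta-m_\gamma .
\end{equation}
Thus $\widehat\delta_g$ is the minimum of $\lambda(a)$ over the admissible classes of
genus $g$. Exchanging $x$ and $y$ preserves admissibility, genus, dilatation and
orientability, and we do so freely.

\subsection{Boundary components and entropy}

For a primitive integral class $a\in\mathcal C$ we set
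$$h=\log\lambda(a),\qquad m=\max\{m_\alpha,m_\beta,m_\gamma\},\qquad
w=|n-2x|+|n-2y| .$$

\begin{lem}\label{lem_boundary}
The numbers $m_\alpha,m_\beta,m_\gamma$ are pairwise coprime. If $a$ is admissible of
genus $g\ge40$, then $s\ne0$ and
$$2g+11\ge\min\{n-m,\ \tfrac34n\}.$$
\end{lem}

\begin{proof}
A common divisor of two of the three numbers divides $s$ and two of $x,y,z$. It then
divides the third, and so equals $1$.

Let $a$ be admissible of genus $g\ge40$; then $n>80$ by \eqref{eq_genus}. If $s=0$,
then $m_\alpha=x$, which gives a single prong. So $s\neq0$. The product
$m_\alpha m_\beta m_\gamma$ divides $s$, and $|s|<3n$. The two smaller factors
$m',m''$ therefore satisfy $m'+m''\le1+m'm''\le1+3n/m$, and
$$S:=m_\alpha+m_\beta+m_\gamma\le m+\tfrac{3n}{m}+1 .$$
If $m>n/4$, this gives $S\le m+13$. If $12\le m\le n/4$, it gives $S\le n/4+13$, because
$(m-12)(n/4-m)\ge0$. If $m<12$, then $S\le33\le n/4+13$ as well.
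Now apply \eqref{eq_genus}.
\end{proof}

\begin{lem}\label{lem_entropy}
We always have $\frac34nh>1.9754$. If $w\ge\frac34n$, then also $\frac23nh>1.9754$.
\end{lem}

\begin{proof}
Put $H=nh/2$. Dividing $f_a(e^h)=0$ by $2e^{H}$ and using the convexity of $\cosh$, we get
$$\cosh H=\cosh\tfrac{(n-2x)h}{2}+\cosh\tfrac{(n-2y)h}{2}\ge2\cosh\tfrac{wH}{2n}.$$
In particular $\cosh H\ge2$, so $\frac34nh\ge\frac32\log(2+\sqrt3)=1.97543\ldots$.

If $w\ge\frac34n$, then $\cosh H/\cosh\frac{3H}{8}\ge2$. This quotient is an increasing
function of $H\ge0$. It is less than $2$ at $H=1.482$, since
$\cosh1.482<2.315<2\cosh0.55575$. Hence $H>1.482$ and $\frac23nh>1.976$.
\end{proof}

\subsection{Four families of fibered classes}

For integers $k,\ell$ we define the following classes.
$$\begin{array}{c|c|c|c}
 &(x,y,z)&n&s\\ \hline
A(k,\ell)&(k,\ 2k+2\ell,\ \ell)&3k+\ell&3(k+\ell)\\
B(k,\ell)&(2k+\ell,\ 2k+2\ell,\ k+2\ell)&3k+\ell&5(k+\ell)\\
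C(k,\ell)&(2k+\ell,\ 2k-\ell,\ k)&3k&5k\\
D(k,\ell)&(k+\ell,\ k-\ell,\ -k)&3k&k
\end{array}$$
Up to order, the numbers $x,n-x,y,n-y$ are $k,2k+\ell,2k+2\ell,k-\ell$ for $A$ and $B$,
and $k\pm\ell,2k\pm\ell$ for $C$ and $D$. Also $\gcd(x,y,z)=\gcd(k,\ell)$. So each of
these classes is a primitive class in $\mathcal C$ exactly when $|\ell|<k$ and
$\gcd(k,\ell)=1$. In that case we call it \emph{special}.

On $T_\beta$, the class $A$ has boundary slope $-\frac12$ and the class $B$ has boundary
slope $-\frac32$. Their closed bundles are thus fillings of $N(-\frac12)$ and
$N(-\frac32)$ respectively. (The classes $C$ and $D$ have slopes $-4$ and $2$ on
$T_\gamma$.)

\begin{lem}\label{lem_genus}
Let $|\ell|<k$ and $\gcd(k,\ell)=1$.
\begin{enumerate}
\item $A(k,\ell)$ has genus $k-1$ if $3\mid k\ell$, and genus $k$ otherwise.
\item $B(k,\ell)$ and $C(k,\ell)$ have genus $k-2$ if $\ell\equiv\pm2k\pmod5$, and
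genus $k$ otherwise.
\item $D(k,\ell)$ has genus $k$.
\item $A(k,\ell)$ and $B(k,\ell)$ are admissible if $k\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
For $A$ and $B$, both $x$ and $z$ are prime to $k+\ell$. For $C$ and $D$, both $x$ and
$y$ are prime to $k$. Since $2(k+2\ell)\equiv2k-\ell\pmod 5$, the triple
$(m_\alpha,m_\beta,m_\gamma)$ equals
\begin{align*}
A&:\ (\gcd(k,3),\ k+\ell,\ \gcd(\ell,3)),\\
B&:\ (\gcd(2k+\ell,5),\ k+\ell,\ \gcd(2k-\ell,5)),\\
C&:\ (\gcd(2k+\ell,5),\ \gcd(2k-\ell,5),\ k),\\
D&:\ (1,\ 1,\ k).
\end{align*}
In each triple the entries are pairwise coprime, so \eqref{eq_genus} gives (1)--(3).
The numbers of prongs are $k/m_\alpha,\,2,\,3k/m_\gamma$ for $A$, and
$(2k+\ell)/m_\alpha,\,2,\,(2k-\ell)/m_\gamma$ for $B$. All of them exceed $1$ when
$k\ge5$.
\end{proof}

\begin{lem}\label{lem_root}
The four special classes with parameters $(k,\ell)$ have the same dilatation
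$\lambda_{(k,\ell)}$, which increases with $|\ell|$. Moreover:
\begin{enumerate}
\item $\log\lambda_{(k,\ell)}\ge L/k$;
\item $\log\lambda_{(k,\ell)}<L/(k-1)$ if $k\ge3$ and $\ell^2\le2(k-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In all four cases
$f_a(t)=(t^{n-2k}+1)(t^{2k}-t^{k+\ell}-t^k-t^{k-\ell}+1)$.
Hence $h$ is a solution of
$$G(u):=2\cosh ku-2\cosh\ell u=1 .$$
The function $G$ is strictly increasing for $u\ge0$, so this determines $h$. For fixed
$u>0$ it decreases with $|\ell|$, so $h$ increases with $|\ell|$. Note that
$2\cosh L=3$, $2\sinh L=\sqrt5$ and $L<1$. Claim (1) follows from $G(L/k)\le3-2=1$.

For (2) take $u=L/(k-1)$. Then $(\ell u)^2\le2Lu<2u<1$. Since
$2\cosh v\le2+1.1v^2$ for $|v|\le1$, we have $2\cosh\ell u\le2+2.2u$. On the other hand
$2\cosh ku=2\cosh(L+u)\ge3+\sqrt5\,u$ by convexity. As $\sqrt5>2.2$, we obtain $G(u)>1$,
that is, $h<u$.
\end{proof}

\section{Proofs of main results}\label{sec_proofs}

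\subsection{Classes of small dilatation}

\begin{prop}\label{prop_key}
Let $a$ be an admissible class of genus $g\ge40$. Then either $a$ is special, up to
exchanging $x$ and $y$, or
\begin{equation}\label{eq_gap}
(2g+11)\,h>1.9754 .
\end{equation}
\end{prop}

\begin{proof}
If $m\le n/4$, then $2g+11\ge\frac34n$ by Lemma~\ref{lem_boundary}, and \eqref{eq_gap}
follows from Lemma~\ref{lem_entropy}. Assume from now on that $m>n/4$. The same two
lemmas give \eqref{eq_gap} whenever
\begin{equation}\label{eq_far}
m\le\tfrac13n\quad\text{and}\quad w\ge\tfrac34n,
\end{equation}
because then $2g+11\ge\frac23n$. We show that $a$ is special or satisfies
\eqref{eq_far}. After exchanging $x$ and $y$ if necessary, $m$ equals $m_\beta$ or
$m_\gamma$.

\medskip\noindent
\emph{Case 1: $m=m_\beta=\gcd(y,n-2x)$.}
Write $y=pm$ and $|n-2x|=jm$ with $p,j$ coprime. Here $p$ is a number of prongs, so
$p\ge2$, and therefore $j\ge1$.
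\begin{itemize}
\item If $p\ge3$, then $3m\le y<n$ and $w\ge m+(2y-n)\ge7m-n>\frac34n$.
\item If $j\ge3$, then $3m\le|n-2x|<n$ and $w\ge3m>\frac34n$.
\end{itemize}
Both give \eqref{eq_far}. Otherwise $(p,j)=(2,1)$. Then $y=2m$, and
$x+z=y+(2x-n)$ equals $m$ or $3m$. Accordingly $a=A(x,z)$ or $a=B(x-m,\,2m-x)$.

\medskip\noindent
\emph{Case 2: $m=m_\gamma=\gcd(n,x+y)$.}
Write $n=pm$ and $x+y=jm$ with $p,j$ positive and coprime. We have $p\le3$ since
$m>n/4$, and $2p-j\ge2$ since this is a number of prongs. Also $p\ne2j$ since $s\ne0$.
This leaves $p=3$ and $j\in\{1,2,4\}$.
If $j=1$, then $m=\frac13n$ and $w\ge2n-2(x+y)=\frac43n$, so \eqref{eq_far} holds.
If $j=2$, then $a=D(m,\frac{x-y}2)$. If $j=4$, then $a=C(m,\frac{x-y}{2})$.
\end{proof}

\begin{cor}\label{cor_key}
An admissible class of genus $g\ge250$ with $h\le L/(g-1)$ is special, up to exchanging
$x$ and $y$.
\end{cor}

\begin{proof}
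We have $(2g+11)h\le\frac{2g+11}{g-1}L\le\frac{511}{249}L<1.9752$, so \eqref{eq_gap}
fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{subsec_main}

Let $g\ge250$. Put $\ell_0=1$ if $3\mid g+1$, and $\ell_0=3$ otherwise. By
Lemma~\ref{lem_genus}, Hironaka's class $A(g+1,\ell_0)$ is admissible of genus $g$.
Lemma~\ref{lem_root}(2) now gives
$$\log\widehat\delta_g<L/g .$$
Let $a$ be an admissible class of genus $g$ which achieves $\widehat\delta_g$. By
Corollary~\ref{cor_key} we may take $a$ to be special, say with parameters $(k,\ell)$.
Then $k\le g+2$ by Lemma~\ref{lem_genus}, and
\begin{equation}\label{eq_squeeze}
\frac{L}{g+2}\le\frac Lk\le\log\widehat\delta_g<\frac Lg
\end{equation}
by Lemma~\ref{lem_root}(1). This proves (1).

It follows from \eqref{eq_squeeze} that $k>g$. So $a$ is not $D(k,\ell)$, whose genus
is $k$. If $a=C(k,\ell)$, we replace it by $B(k,\ell)$, which is admissible and has the
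same genus and dilatation. By Lemma~\ref{lem_genus} we are left with
\begin{equation}\label{eq_two}
a=A(g+1,\ell),\qquad\text{or}\qquad
a=B(g+2,\ell)\ \text{ with }\ \ell\equiv\pm2(g+2)\!\!\pmod5 .
\end{equation}
This proves (2).

It remains to decide between the two. If $g\equiv3\pmod5$, the second alternative is
impossible, because $5$ would divide both $g+2$ and $\ell$. For the other residues,
suppose that there is an integer $\ell_1$ with
\begin{equation}\label{eq_l1}
\gcd(\ell_1,g+2)=1,\qquad \ell_1\equiv\pm2(g+2)\!\!\pmod5,\qquad \ell_1^2\le2(g+1).
\end{equation}
Then $B(g+2,\ell_1)$ is admissible of genus $g$, and Lemma~\ref{lem_root}(2) gives
$\log\widehat\delta_g<L/(g+1)$. By Lemma~\ref{lem_root}(1), this rules out the first
alternative.

We can take $\ell_1=1$ if $g\equiv0,1,5,6\pmod{10}$, and $\ell_1=2$ if
$g\equiv7,9\pmod{10}$. If $g\equiv2,4\pmod{10}$, we can take any prime
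$\ell_1\equiv2\pmod5$ with $\ell_1\le\sqrt g$ which does not divide $g+2$. Such a prime
exists for large $g$. Indeed $g+2$ has at most $\log_2(g+2)$ prime factors, while by
the prime number theorem for arithmetic progressions the number of primes
$\equiv2\pmod5$ up to $\sqrt g$ is asymptotic to $\sqrt g/(2\log g)$. (Primes are used
in the same way in \cite[Section~3]{AD}, following Hildebrand.) This proves (3).
\qed

\subsection{Proof of Theorem~\ref{thm_ori}}

By Theorem~\ref{thm_data}(4), the special class $A(k,\ell)$ has orientable foliations
exactly when $k$ is even. The classes $B(k,\ell)$ and $C(k,\ell)$ do so exactly when
$\ell$ is even, and $D(k,\ell)$ exactly when $k$ and $\ell$ are odd. In the last three
cases $k$ is odd, and hence so is the genus.

Let $g$ be odd. Then $A(g+1,\ell_0)$ is orientable, and replacing $C(k,\ell)$ by
$B(k,\ell)$ preserves orientability. So the argument of Section~\ref{subsec_main}
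applies within the orientable classes, and gives \eqref{eq_squeeze} and \eqref{eq_two}
for $\widehat\delta_g^+$. For $g\equiv3\pmod{10}$ the first alternative holds, as
before. In the other cases the second one holds, since \eqref{eq_l1} has an even
solution: $\ell_1=4$ for $g\equiv1,5\pmod{10}$, and $\ell_1=2$ for
$g\equiv7,9\pmod{10}$.

Let $g\equiv2,4\pmod6$. The class $A(g,1)$ is admissible and orientable of genus $g$,
so $\log\widehat\delta_g^+<L/(g-1)$ by Lemma~\ref{lem_root}(2). By
Corollary~\ref{cor_key} a minimizer may be taken to be special. It is orientable of even
genus $g$, so it is $A(g,\ell)$ for some $\ell\ne0$. Lemma~\ref{lem_root} now shows that
$\widehat\delta_g^+=\lambda_{(g,1)}$ and $\log\widehat\delta_g^+\ge L/g$.
\qed

\begin{rem}
If $6\mid g$, no special class of genus $g$ is orientable: it would have to be
$A(g,\ell)$, which has genus $g-1$. Proposition~\ref{prop_key} then gives
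$(2g+11)\log\widehat\delta_g^+>1.9754$ for $g\ge40$. Together with the equality
$\widehat\delta_g^+=\lambda_{(g,1)}$ obtained above for $g\equiv2,4\pmod6$, this also
recovers \cite[Theorem~1.10]{KKT}.
\end{rem}

\end{document}
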